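\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}

\title{Localization of VC Classes: A Proof by One Exponential Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under Massart's bounded noise condition, the excess risk of empirical risk minimization (ERM) over a VC class is at most of order $\gamma/n$, where $n$ is the sample size and $\gamma$ is the fixed point of the local empirical entropy. This theorem is due to Zhivotovskiy and Hanneke, and it includes two-sided estimates of $\gamma$ by the VC dimension and the star number. We give a short proof of the whole theorem, with explicit constants. The symmetrization, the shift and the label noise are combined into one multiplier with negative mean. A single exponential moment then gives the bounds in expectation and in deviation, without contraction, offset processes or peeling. The estimates of $\gamma$ follow by counting and use no statistical lower bounds.
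\end{abstract}

\section{Introduction}
How well an empirical risk minimizer generalizes is one of the oldest problems of learning theory. For arbitrary distributions the answer goes back to Vapnik and Chervonenkis \cite{VC71} and depends only on the VC dimension $d$ of the class. When the label noise is bounded, with margin parameter $h$, the rates are faster and finer properties of the class become visible. Massart and N\'ed\'elec \cite{MN06} obtained the rate $\frac{d}{nh}\log(\frac{nh^2}{d})$. Gin\'e and Koltchinskii \cite{GK06} replaced the argument of the logarithm by Alexander's capacity, and Hanneke and Yang \cite{HY15} expressed the worst case of this capacity through the \emph{star number} $\mathbf{s}$.

Zhivotovskiy and Hanneke \cite{ZH16} then bounded the excess risk of ERM by a \emph{fixed point of the local empirical entropy}, which can distinguish between classes having the same $d$ and $\mathbf{s}$. Their proof symmetrizes a shifted empirical process and splits the result, by a contraction lemma, into two offset processes. Each of these is decomposed into three terms along a cover, and the last term is peeled into shells. The deviation bound requires another symmetrization lemma and a second pass through these steps. Finally, the fixed point is bounded from above by means of the theorem of Hanneke and Yang, and from below by means of the risk lower bounds of \cite{MN06,H16}.

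Our purpose is to prove the same theorem with much less. The main observation is that the symmetrized process should not be centered. Left as it is, its value at a classifier $f$ is a sum of independent bounded variables of mean at most $-h$, one for each sample point at which $f$ differs from the Bayes classifier. Its exponential moment therefore decays exponentially in the distance between the two classifiers. If a cover of the class is listed in order of this distance, its $j$th element contributes a multiple of $j^{-2}$, and it remains to sum over $j$. The plan is the following.
\begin{itemize}
\item Section 2 fixes the notation, states the two classical facts that we use, and reviews related work.
\item Section 3 proves a symmetrization inequality.
\item Section 4 states and proves the theorem.
\item Section 5 compares the two proofs and lists the questions that we leave aside.
\end{itemize}

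\section{Notation and Previous Results}
We follow the conventions of \cite{ZH16}. Let $\F$ be a class of measurable functions from $\mathcal{X}$ to $\{-1,1\}$, of VC dimension $1\le d<\infty$. The sample consists of independent pairs $Z_i=(X_i,Y_i)$, $i=1,\dots,n$, with law $P$ on $\mathcal{X}\times\{-1,1\}$. We write $Pg$ and $P_ng$ for the mean and the empirical mean of a function $g$. The risk of $f$ is $R(f)=P(f(X)\ne Y)$, and an ERM $\hat f$ is any minimizer over $\F$ of $R_n(f)=P_n\Ind[f(X)\ne Y]$. Put $\eta(x)=\E[Y|X=x]$, and let $f^*=\operatorname{sign}(\eta)$ be the Bayes classifier. The symbols $\wedge$ and $\vee$ stand for minimum and maximum, and $\log x=\ln(x\vee e)$. As in \cite{ZH16}, all events and suprema are assumed to be measurable.

\begin{definition}[Massart and N\'ed\'elec \cite{MN06}]
For $h\in(0,1]$, the set $\mathcal{P}(h,\F)$ consists of the distributions for which $f^*\in\F$ and $|\eta(X)|\ge h$ almost surely.
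\end{definition}

\begin{definition}[Hanneke and Yang \cite{HY15}]
Points $x_1,\dots,x_k$ form a \emph{star} if there are $f_0,\dots,f_k\in\F$ such that, for $1\le i,j\le k$, we have $f_j(x_i)\ne f_0(x_i)$ exactly when $i=j$. The \emph{star number} $\mathbf{s}$ is the supremum of the sizes of stars.
\end{definition}
The points of a star are necessarily distinct. Subsets of stars are stars, and so are shattered sets; in particular $\mathbf{s}\ge d$. Only the following two results are quoted in our proofs.
\begin{itemize}
\item \emph{The Vapnik--Chervonenkis--Sauer lemma} \cite{VC71,S72}. If $m\ge d$, then $\F$ realizes at most $(em/d)^d$ labelings of any $m$ points.
\item \emph{Hoeffding's bound for fair coins} \cite{H63}. A Hamming ball of radius $k/4$ in $\{-1,1\}^k$ has at most $2^ke^{-k/8}$ elements.
\end{itemize}

We know of no earlier proof of the main theorem other than the one in \cite{ZH16}. The later local entropy bounds of Zhivotovskiy \cite{Z17} are distribution dependent, and they either use brackets or concern ERM over a net. Kanade, Rebeschini and Va\v{s}kevi\v{c}ius \cite{KRV22} prove general deviation bounds by contraction and a concentration inequality. These bounds are stated in terms of an offset Rademacher complexity, which one still has to estimate.

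\section{Preliminaries from Empirical Processes}
Like \cite{ZH16}, we start from a \emph{shifted} empirical process, a device of Wegkamp \cite{W03} and of Lecu\'e and Mitchell \cite{LM12}. The lemma below is an exponential form of the shifted symmetrization in \cite{LRS15,ZH16}. Symmetrization of such processes inside the Laplace transform appears in \cite{LR14,KRV22}, and Yang, Sun and Roy \cite{YSR19} also absorb the shift into the Rademacher variables.

\begin{lemma}[Symmetrization]\label{sym}
Let $\G$ be a uniformly bounded class of functions. Let $\sigma_1,\dots,\sigma_n$ be uniform on $\{1,-3\}$, independent of each other and of the sample. For every $\lambda>0$,
\[
\E\exp\Big(\lambda n\sup_{g\in\G}(P-3P_n)g\Big)\le\E\exp\Big(2\lambda\sup_{g\in\G}\sum_{i=1}^n\sigma_ig(Z_i)\Big).
\]
\end{lemma}
\begin{proof}
Take an independent copy $Z'_1,\dots,Z'_n$ of the sample, and let $\sigma'_i$ be the element of $\{1,-3\}$ other than $\sigma_i$. By Jensen's inequality, the left side is at most
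\[
\E\exp\Big(\lambda\sup_{g\in\G}\sum_{i=1}^n\big(g(Z'_i)-3g(Z_i)\big)\Big)
=\E\exp\Big(\lambda\sup_{g\in\G}\sum_{i=1}^n\big(\sigma'_ig(Z'_i)+\sigma_ig(Z_i)\big)\Big).
\]
For the equality, fix $\sigma$ and exchange $Z_i$ with $Z'_i$ whenever $\sigma_i=1$. The last supremum is at most $\sup_g\sum_i\sigma'_ig(Z'_i)+\sup_g\sum_i\sigma_ig(Z_i)$. These two variables have the same law, so the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\section{Local Metric Entropy}
We first recall the complexity measure of \cite{ZH16}. Given points $x_1,\dots,x_n$, where repetitions are allowed as in that paper, put
\[
\rho_H(f,g)=|\{i:f(x_i)\ne g(x_i)\}|,\qquad \mathcal{B}_H(f,t)=\{g\in\F:\rho_H(f,g)\le t\}.
\]
An \emph{$\varepsilon$-packing} of $\mathcal{H}\subseteq\F$ is a subset whose pairwise distances exceed $\varepsilon$, and $\mathcal{M}_1(\mathcal{H},\varepsilon)$ is the largest size of such a subset. A largest $\varepsilon$-packing is also an \emph{$\varepsilon$-cover}: every element of $\mathcal{H}$ lies within distance $\varepsilon$ of it. Define
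\begin{align*}
\mathcal{M}^{\loc}_1(\F,\gamma,n,h)&=\max_{x_1,\dots,x_n}\ \max_{f\in\F}\ \max_{\varepsilon\ge\gamma}\ \mathcal{M}_1\big(\mathcal{B}_H(f,\varepsilon/h),\varepsilon/2\big),\\
\gamma^{\loc}_{h,h}(n)&=\max\big\{\gamma\in\mathbb{N}:h\gamma\le\log\mathcal{M}^{\loc}_1(\F,\gamma,n,h)\big\}.
\end{align*}
The last set contains $1$, and it is finite because packings have at most $2^n$ elements. The next statement is the main theorem of \cite[Section 5]{ZH16}, with numerical values in place of the unspecified constants.

\begin{theorem}[Zhivotovskiy and Hanneke]\label{main}
Let $h\in(0,1]$ and $P\in\mathcal{P}(h,\F)$. Every ERM $\hat f$ satisfies
\begin{equation}\label{expect}
\E\big(R(\hat f)-R(f^*)\big)\le\frac{600\,\gamma^{\loc}_{h,h}(n)}{n},
\end{equation}
and, for each $\delta\in(0,1)$, with probability at least $1-\delta$,
\begin{equation}\label{dev}
R(\hat f)-R(f^*)\le\frac{600\,\gamma^{\loc}_{h,h}(n)}{n}+\frac{20\log(\frac1\delta)}{nh}.
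\end{equation}
If $h>\sqrt{d/n}$, then in addition
\begin{equation}\label{control}
\frac{d+\log(nh^2\wedge\mathbf{s})}{36h}\le\gamma^{\loc}_{h,h}(n)\le\frac{8d\log\big(\frac{nh^2}{d}\wedge\mathbf{s}\big)}{h}+\frac{2d\log(\frac1h)}{h}.
\end{equation}
\end{theorem}

From now on $\gamma=\gamma^{\loc}_{h,h}(n)$ and $r=\gamma+1\le2\gamma$. By the maximality of $\gamma$ we have $hr>\log\mathcal{M}^{\loc}_1(\F,r,n,h)$. Thus $hr>1$, and on any $n$ points
\begin{equation}\label{packing}
\mathcal{M}_1\big(\mathcal{B}_H(f,\varepsilon/h),\varepsilon/2\big)\le e^{hr}\qquad\text{for all }f\in\F\text{ and }\varepsilon\ge r.
\end{equation}
We turn this into an enumeration of a cover. The induction in the proof is the usual iteration of a doubling condition, as in \cite{BLL09,M17,ZH16}.

\begin{lemma}[Ordered cover]\label{cover}
For any $x_1,\dots,x_n$ and $f^*\in\F$, there is an $r/2$-cover $u_1,\dots,u_N$ of $\F$ such that
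\[
\ln j\le7hr+\frac{h^2}{40}\,\rho_H(u_j,f^*),\qquad j=1,\dots,N.
\]
\end{lemma}
\begin{proof}
Let $U$ be a largest $r/2$-packing of $\F$. For each integer $k\ge0$, every ball $\mathcal{B}_H(f,2^kr/h)$ with $f\in\F$ contains at most $e^{(k+1)hr}$ elements of $U$. For $k=0$ this is \eqref{packing} with $\varepsilon=r$. For $k\ge1$ it follows by induction, since \eqref{packing} with $\varepsilon=2^kr$ covers the ball by at most $e^{hr}$ balls of radius $2^{k-1}r\le2^{k-1}r/h$ with centers in $\F$.

List $U$ in order of increasing distance from $f^*$. Given $j$, take the least $k\ge0$ with $\rho_H(u_j,f^*)\le2^kr/h$. The ball of this radius around $f^*$ contains $u_1,\dots,u_j$, so $\ln j\le(k+1)hr$. This suffices if $k\le6$. If $k\ge7$, then the minimality of $k$ gives $(k-6)hr\le2^{k-1}hr/40\le h^2\rho_H(u_j,f^*)/40$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The excess loss of $f\in\F$ is
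\[
g_f(x,y)=\Ind[f(x)\ne y]-\Ind[f^*(x)\ne y]=yf^*(x)\Ind[f(x)\ne f^*(x)].
\]
Since $P_ng_{\hat f}\le0$, we have $R(\hat f)-R(f^*)=Pg_{\hat f}\le\sup_{f\in\F}(P-3P_n)g_f$. The process that Lemma \ref{sym} associates with the class $\{g_f:f\in\F\}$ is
\[
S(f)=\sum_{i=1}^n\sigma_ig_f(Z_i)=\sum_{i:\,f(X_i)\ne f^*(X_i)}W_i,\qquad\text{where }W_i=\sigma_iY_if^*(X_i).
\]
Condition on $X_1,\dots,X_n$, write $\E_W$ for the conditional expectation, and measure $\rho_H$ on these points. The $W_i$ are then independent, with
\[
|W_i|\le3,\qquad\E_WW_i=-|\eta(X_i)|\le-h,\qquad\E_WW_i^2=5.
\]
As $e^t\le1+t+t^2$ for $|t|\le1$, we get $\E_We^{hW_i/10}\le1-\frac{h^2}{10}+\frac{h^2}{20}\le e^{-h^2/20}$. Hence the cover of Lemma \ref{cover} satisfies
\[
\E_We^{hS(u_j)/10}\le e^{-h^2\rho_H(u_j,f^*)/20}\le e^{14hr}j^{-2}.
\]
Every $f\in\F$ is within distance $r/2$ of some $u_j$, and then $S(f)\le S(u_j)+3r/2$. Using $hr>1$ and $r\le2\gamma$, we obtain
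\[
\E_W\exp\Big(\frac h{10}\sup_{f\in\F}S(f)\Big)\le e^{3hr/20}\,e^{14hr}\sum_{j\ge1}j^{-2}\le e^{15hr}\le e^{30h\gamma}.
\]
Average over $X_1,\dots,X_n$ and apply Lemma \ref{sym} with $\lambda=h/20$:
\begin{equation}\label{moment}
\E\exp\Big(\frac{nh}{20}\big(R(\hat f)-R(f^*)\big)\Big)\le e^{30h\gamma}.
\end{equation}
Now \eqref{expect} follows from Jensen's inequality and \eqref{dev} from Markov's inequality. The estimates \eqref{control} follow from Proposition \ref{fixed} below, because $nh\ge nh^2$ and $2\ln(5e)<6$.
\end{proof}

What remains is combinatorial. The upper bound below uses Dudley's sampling argument \cite{D78}, as do \cite{HY15,ZH16}, but we sample directly from the region of disagreement. The estimate of the size of this region is a finite case of \cite[Theorem 10]{HY15}, and we include its short proof. The lower bound tests \eqref{packing} on a Gilbert--Varshamov packing of a cube and on a star; compare the estimates of the doubling dimension in \cite[Theorem 17]{HY15}.

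\begin{proposition}\label{fixed}
Let $\sqrt{d/n}<h\le1$ and $A=\frac1h\big(\frac{nh^2}{d}\wedge\mathbf{s}\big)$. Then
\[
\frac{d+\log(nh\wedge\mathbf{s})}{36}\le h\gamma\le2d\ln(5eA).
\]
\end{proposition}
\begin{proof}
\emph{Upper bound.} Since $A\ge1$, we may assume that $h\gamma>d$. By the definition of $\gamma$, there are points $x_1,\dots,x_n$, a number $\varepsilon\ge\gamma>d/h$ and an $\varepsilon/2$-packing $\mathcal{H}$ of a ball $\mathcal{B}_H(f,\varepsilon/h)$ such that $\ell=\ln|\mathcal{H}|\ge h\gamma$.

Let $D$ be the union of the sets $\{i:g(x_i)\ne f(x_i)\}$ over $g\in\mathcal{H}$, and choose a minimal subfamily with the same union. Each chosen set contains an index that lies in no other chosen set. The corresponding points form a star with $f_0=f$, so at most $\mathbf{s}$ sets were chosen. Each has size at most $\varepsilon/h$, whence
\[
|D|\le n\wedge\frac{\mathbf{s}\varepsilon}{h}\le A\varepsilon.
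\]
Draw $m=\lceil4A\ell\rceil$ indices independently and uniformly from $D$, and note that $d\le m\le5A\ell$. Two distinct members of $\mathcal{H}$ differ on more than $\varepsilon/2\ge|D|/(2A)$ indices of $D$. They therefore agree on all the drawn indices with probability at most $e^{-m/(2A)}\le|\mathcal{H}|^{-2}$. So some draw separates all pairs, and the Vapnik--Chervonenkis--Sauer lemma gives $e^\ell\le(5eA\ell/d)^d$. With $t=\ell/d$ this reads $e^t\le5eAt\le5eAe^{t/2}$. Hence $h\gamma\le dt\le2d\ln(5eA)$.

\emph{Lower bound.} Let $1\le k\le n$. Suppose that the members of $\mathcal{H}\subseteq\F$ agree with some $f\in\F$ at a point $z_0$, and that on points $z_1,\dots,z_k$ they form an $a/2$-packing of the ball of radius $a$ around $f$. Repeat each of $z_1,\dots,z_k$ exactly $q=\lfloor n/k\rfloor\ge n/(2k)$ times, and add copies of $z_0$ to reach $n$ points. On these points $\mathcal{H}$ is an $aq/2$-packing of $\mathcal{B}_H(f,aq/h)$. Either $aq<r$, or \eqref{packing} applies with $\varepsilon=aq$. In both cases
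\begin{equation}\label{repeat}
hr\ge\frac{anh}{2k}\wedge\ln|\mathcal{H}|.
\end{equation}
We use this twice, keeping in mind that $n\ge nh>d$.

If $d\ge2$, take $k=d-1$, a shattered set $z_0,\dots,z_k$ and any $f\in\F$. At least $2^{k-1}$ labelings of this set agree with $f$ at $z_0$ and lie within distance $k/2$ of $f$. A largest $k/4$-packing of these labelings covers them, so by Hoeffding's bound it has at least $e^{k/8}/2$ elements. Now \eqref{repeat} with $a=k/2$ gives
\[
hr\ge\frac{nh}4\wedge\Big(\frac{d-1}8-\ln2\Big)\ge\frac d8-1.
\]

If $\mathbf{s}\ge2$, take $k=(\mathbf{s}-1)\wedge\lfloor\sqrt{nh}\rfloor$ and a star $z_0,\dots,z_k$. Let $\mathcal{H}$ consist of its center $f=f_0$ and the $k$ classifiers associated with $z_1,\dots,z_k$. Now \eqref{repeat} with $a=1$ gives
\[
hr\ge\frac{\sqrt{nh}}2\wedge\ln(k+1)\ge\ln\big(\sqrt{nh}\wedge\mathbf{s}\big)\ge\frac12\ln(nh\wedge\mathbf{s}).
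\]

Since $hr>1$, we conclude that $d\le16hr$ and $\log(nh\wedge\mathbf{s})\le2hr$, including when $d=1$ or $\mathbf{s}=1$. Adding these inequalities and using $r\le2\gamma$ completes the proof.
\end{proof}

\section{Discussion and Open Problems}
The theorem belongs to \cite{ZH16}, and so does the plan of bounding a shifted process on a cover at the scale of the fixed point. The present proof differs in four respects.

First, the multiplier $W_i=\sigma_iY_if^*(X_i)$ is kept whole. Separating it into a random sign, a centered noise variable and a drift is what creates the contraction lemma, the two offset processes and their three-term decompositions. Without that separation, the passage to a cover is the inequality $S(f)\le S(u_j)+3r/2$. Second, the cover is sorted by distance. The series $\sum_j j^{-2}$, familiar from weighted union bounds, then replaces the peeling of the process and the maximal inequalities on the shells. Third, both risk bounds are read off from \eqref{moment}. There is no symmetrization in probability, no Bernstein condition and no separate proof in deviation. Fourth, \eqref{control} is proved as a statement about packings alone. Repetition of points takes the place of the lower bounds on the risk from \cite{MN06,H16}, and a minimal subfamily takes the place of Alexander's capacity and the accompanying Chernoff bound.

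We have not revisited the other results of \cite{ZH16}, such as the minimax lower bound for pseudoconvex classes. The following questions raised there also lie beyond our argument.
\begin{enumerate}
\item For $h$ close to $\sqrt{d/n}$, the term $d\log(\frac1h)/h$ in \eqref{control} leads to a rate that exceeds $\sqrt{d/n}$ by a logarithmic factor. Our proof approximates the process at a single scale and retains this term.
\item We use the assumption $f^*\in\F$ to compare $\hat f$ with a classifier for which every $W_i$ has negative conditional mean. In a misspecified model these means can have either sign.
\item Zhivotovskiy and Hanneke conjecture that \eqref{dev} is sharp for the worst choice of ERM when $h$ is close to $1$. Proposition \ref{fixed} bounds the fixed point from below, but it gives no lower bound on the risk.
\end{enumerate}

\end{document}
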